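\documentclass{article}
\usepackage{amsmath,amssymb,tikz}

\title{A Short Proof that Graphs with Maximum Degree 4\\
Have a Strong Edge-Coloring Using 22 Colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Ne\v{s}et\v{r}il conjectured that 20 colors suffice for a strong
edge-coloring of a graph with maximum degree 4. Cranston showed that 22 suffice,
even when loops and parallel edges are allowed. We give a short, self-contained
proof of his theorem. One precoloring of at most six edges, placed near a vertex
whose deletion leaves the graph connected, replaces the separate arguments for
girth four, girth five, and girth at least six. All other edges are colored
greedily.
\end{abstract}

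\section{Introduction}

Our graphs are finite and may have loops and parallel edges; a loop contributes 2
to the degree. Two distinct edges \emph{see} each other if they share an end, or if
some edge joins an end of one to an end of the other. In a \emph{strong
edge-coloring}, edges that see each other get different colors.

Erd\H{o}s and Ne\v{s}et\v{r}il conjectured a sharp bound on the number of colors
needed in terms of the maximum degree $\Delta$. For $\Delta=3$ their bound is 10,
and it was confirmed by Andersen \cite{An} and by Hor\'ak, Qing and Trotter
\cite{HQT}. For $\Delta=4$ their bound is 20. Here Hor\'ak \cite{Ho} obtained 23,
Cranston \cite{Cr} obtained 22, and Huang, Santana and Yu \cite{HSY} obtained 21
for loopless graphs. Zhang et al.\ \cite{Zh} proved a list version of the bound 22.
Recent preprints of Wu and Peng \cite{WP}, of Liu, Wang and Shao \cite{LWS}, and of
Deng and Yu \cite{DY} reach 20 for simple graphs. These stronger results take
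considerably more work. For instance, \cite{DY} combines list-coloring reductions
with a weighted double count of recolorings.

Our purpose is to prove Cranston's theorem as simply as possible. His proof splits
according to the girth. Girth four takes five subcases, and girth five takes Hall's
Theorem, a lemma on discrepancy, and further cases. Zang \cite{Za} later handled
girth at least five by finding a suitable induced matching. The simplest proof we
can assemble from the literature therefore joins Zang's argument to Cranston's
analysis of girth at most four. The proof below needs neither Zang's matching nor
the subcases for girth four. Apart from a few graphs that need no preparation at
all, every graph is handled by the same construction, which is modeled on
Lov\'asz's proof of Brooks' Theorem \cite{Lo}.

From now on $G$ has maximum degree at most 4, and a \emph{coloring} is a strong
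edge-coloring with colors from $\{1,\dots,22\}$. Edges in different components do
not see each other, so we take $G$ to be connected.

At most six other edges share an end with a given edge $e$. Let each of them select
one of its own ends, avoiding the ends of $e$ if possible. The selected vertices
form the \emph{rim} $R(e)$. Thus $|R(e)|\le 6$, and every edge that $e$ sees has an
end in $R(e)$. If $m(e)$ edges join two distinct vertices of $R(e)$, then
\begin{equation}\label{rim}
e \text{ sees at most } 4|R(e)|-m(e)\le 24 \text{ edges.}
\end{equation}
Let $q(e)$ be the number of 4-cycles through $e$. If $G$ is simple and
triangle-free, then the edges opposite $e$ on these cycles are distinct and have
both ends in $R(e)$, so
\begin{equation}\label{cycles}
e \text{ sees at most } 24-q(e) \text{ edges.}
\end{equation}

A \emph{precoloring} assigns colors to some of the edges, so that edges that see
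each other in $G$ get different colors. Given a precoloring, call a vertex
\emph{open} if it meets at most one precolored edge. If an uncolored edge $e$ sees
$n$ uncolored edges and $c$ distinct colors, its \emph{slack} is $s(e)=24-n-c$. The
following lemma is a form of the greedy coloring by distance used in \cite{An,Cr}.

\begin{lemma}\label{greedy}
Suppose that a precoloring leaves the edges at a vertex $v$ uncolored, and that
\begin{enumerate}
\item[(a)] every uncolored edge has an end that is joined to $v$ by a path of open
vertices;
\item[(b)] the edges at $v$ can be listed as $e_1,\dots,e_k$ so that
$s(e_j)\ge 4-j$ for each $j$.
\end{enumerate}
Then the precoloring extends to a coloring of $G$.
\end{lemma}

\begin{proof}
The \emph{depth} of an uncolored edge is the least length of a path as in (a).
Color these edges in order of nonincreasing depth, ending with $e_k,\dots,e_1$. It
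suffices to show that each sees at most 21 colors when its turn comes.

Suppose $e$ has positive depth, and let $w$ be the second vertex on a shortest path
of open vertices from $e$ to $v$. Then $w$ is not an end of $e$, so $w\in R(e)$. At
most one edge at $w$ is precolored, and the others come after $e$ because their
depth is smaller. At most five other vertices lie in $R(e)$, so $e$ sees at most
$1+5\cdot 4=21$ colored edges.

Finally, $e_j$ sees the uncolored edges $e_1,\dots,e_{j-1}$, so it sees at most
$24-s(e_j)-(j-1)\le 21$ colors.
\end{proof}

\begin{theorem}[Cranston \cite{Cr}]\label{main}
If a graph has maximum degree at most 4, then 22 colors suffice for a strong
edge-coloring of it.
\end{theorem}

Slack is never negative, so three edges at $v$ with slacks at least 3, 2 and 1 are
enough for (b). Section \ref{dense} lists some graphs in which (b) holds with no
precoloring. In Section \ref{general} we create the slack in all other graphs by
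repeating colors. Theorem \ref{main} is the union of Lemmas \ref{small} and
\ref{pairs}.

\section{Graphs with low degree or a small dense subgraph}\label{dense}

Let $K_{3,3}^-$ denote $K_{3,3}$ with one edge deleted.

\begin{lemma}\label{small}
If $G$ is not a simple 4-regular graph, or if $G$ has a triangle or $K_{3,3}^-$ as
a subgraph, then $G$ has a coloring.
\end{lemma}

\begin{proof}
We apply Lemma \ref{greedy} with no edge precolored. Since $G$ is connected, we
need only find a vertex $v$ that satisfies (b).

Suppose some vertex $v$ meets at most three edges (as it does if it has a loop) or
is an end of two parallel edges. For each edge $e$ at $v$, either at most five
other edges share an end with $e$, or two of them select the same vertex. Hence
$|R(e)|\le5$, and $s(e)\ge4$ by (\ref{rim}). So assume $G$ is simple and 4-regular.

If $vxy$ is a triangle, then the rims of $vx$ and $vy$ have at most five vertices,
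while the rims of the other two edges at $v$ contain $x$ and $y$. By (\ref{rim}),
the slacks at $v$ are at least $4,4,1,1$.

Otherwise $G$ is triangle-free and contains $K_{3,3}^-$. Let $v$ have degree 3 in
this subgraph. Its three edges there lie on three, three and two 4-cycles of the
subgraph, so by (\ref{cycles}) their slacks are at least $3,3,2$.
\end{proof}

\section{4-regular graphs with girth at least four}\label{general}

We choose an edge $uv$ and repeat colors from the edges at $u$ at the other
neighbors of $v$, as in Figure \ref{fig}. Each repeated color adds 1 to the slack
of every edge at $v$. The vertex $u$ may cease to be open, but this does no harm if
$G-u$ is connected.

\begin{figure}[hbtp]
\centering
\begin{tikzpicture}[scale=0.85,every node/.style={font=\small}]
\fill (4.5,2.4) circle (2pt) node[above] {$v$};
\foreach \x in {0,3,6,9}{
  \draw (4.5,2.4) -- (\x,1.4);
  \fill (\x,1.4) circle (2pt);
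  \foreach \z in {-1,0,1}{
    \draw (\x,1.4) -- (\x+\z,0);
    \fill (\x+\z,0) circle (2pt);}}
\node[left] at (0,1.4) {$u$};
\foreach \k in {1,2,3}{
  \draw[line width=1.6pt] (0,1.4) -- node[pos=0.7,left] {\k} (\k-2,0);
  \draw[line width=1.6pt] (3*\k,1.4) -- node[pos=0.7,left] {\k} (3*\k-1,0);
  \node[below] at (\k-2,0) {$a_{\k}$};
  \node[below] at (3*\k-1,0) {$y_{\k}$};
  \node[right] at (3*\k+0.1,1.3) {$b_{\k}$};}
\end{tikzpicture}
\caption{The precoloring when $r=3$. In general only colors $1,\dots,r$ are placed.}
\label{fig}
\end{figure}

\begin{lemma}\label{pairs}
If $G$ is simple and 4-regular and contains neither a triangle nor $K_{3,3}^-$,
then $G$ has a coloring.
\end{lemma}

\begin{proof}
Let $u$ be a leaf of a spanning tree, so that $G-u$ is connected. If $q(e)\ge3$ for
every edge $e$ at $u$, then by (\ref{cycles}) Lemma \ref{greedy} applies at $u$
with no precoloring. So choose a neighbor $v$ of $u$ with $q(uv)\le2$. Let $e_1$
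maximize $q$ among the edges at $v$, and put
\[
t=\min\{q(e_1),2\},\qquad r=3-t .
\]

Let $A$ be the set of neighbors of $u$ other than $v$. Let $b_1,b_2,b_3$ be the
neighbors of $v$ other than $u$, and let $Y_i$ be the set of neighbors of $b_i$
other than $v$. As $G$ has no triangle, the triples $A,Y_1,Y_2,Y_3$ contain none of
$u,v,b_1,b_2,b_3$. Each $Y_i$ that meets $A$ gives a different 4-cycle through
$uv$. Since $q(uv)\le t$, we may assume that $Y_1,\dots,Y_r$ are disjoint from $A$.
For $i\le r$,
\begin{equation}\label{nonedge}
\text{no two vertices of $A$ have two common neighbors in $Y_i$,}
\end{equation}
since these four vertices would form a $K_{3,3}^-$ with $u$ and $b_i$.

For $i=1,\dots,r$ we now choose nonadjacent vertices $a_i\in A$ and $y_i\in Y_i$,
using no vertex twice. When $i\le2$, each of $A$ and $Y_i$ has at least two unused
vertices, so (\ref{nonedge}) provides the pair. When $i=3$ we have $t=0$, so $v$
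lies on no 4-cycle and $Y_1,Y_2,Y_3$ are pairwise disjoint. Let $a_3$ be the last
vertex of $A$, and let $y_3$ be a nonneighbor of $a_3$ in $Y_3$ if there is one. If
there is none, then the neighbors of $a_3$ are exactly $u$ and the vertices of
$Y_3$. In that case $a_3$ is not adjacent to $y_1$, and by (\ref{nonedge}) $a_1$
has a nonneighbor $y_3\in Y_3$, so we exchange the names of $a_1$ and $a_3$.

For each $i\le r$, give color $i$ to $ua_i$ and $b_iy_i$. These two edges do not
see each other: $ub_i$ would complete a triangle, $uy_i$ and $a_ib_i$ are absent
because $A\cap Y_i=\emptyset$, and $a_iy_i$ is absent by choice. So we have a
precoloring, and it leaves the edges at $v$ uncolored.

Every vertex other than $u$ is open and $G-u$ is connected, so condition (a) of
Lemma \ref{greedy} holds. Each edge $e$ at $v$ sees all $2r$ precolored edges,
which carry only $r$ colors. Hence (\ref{cycles}) gives
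\[
s(e)\ge q(e)+r .
\]
If $t=0$, all four edges at $v$ have slack at least 3. If $t\ge1$, take a 4-cycle
through $e_1$, and let $e_2$ be its other edge at $v$. Then $s(e_1)\ge t+r=3$ and
$s(e_2)\ge 1+r\ge2$, and the other two edges at $v$ have slack at least $r\ge1$.
Thus (b) holds too, and Lemma \ref{greedy} completes the coloring.
\end{proof}

\section{Conclusion}

Like Cranston's proof, this one yields a linear-time algorithm. Because the degree
is bounded, the hypotheses of Lemma \ref{small} can be tested in constant time per
vertex. One graph search finds $u$, the precoloring takes constant time, and a
breadth-first search through the open vertices gives the depths. Each edge is then
colored in constant time.

For a $\Delta$-regular graph with $\Delta\ge3$ and girth at least five, the
construction is especially easy. The sets $A,Y_1,\dots,Y_{\Delta-1}$ are pairwise
disjoint, and each vertex of $A$ has at most one neighbor in each $Y_i$, so we can
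always repeat $\Delta-1$ colors. In the order of Lemma \ref{greedy}, an edge at $v$
then sees at most $2\Delta(\Delta-1)-(\Delta-1)$ colors, and any other edge sees at
most $1+(2\Delta-3)\Delta$. This recovers Zang's bound $2\Delta^2-3\Delta+2$
\cite{Za} for these graphs. We make no claim about list coloring or about bounds
below 22 for $\Delta=4$.

\section{Acknowledgements}

Several ingredients come from earlier work. Coloring edges by decreasing distance
from a vertex is taken from Andersen \cite{An} and Cranston \cite{Cr}. The cases of
low degree, loops, parallel edges and triangles in Lemma \ref{small} are
essentially Cranston's. His argument for girth four also notes that the greedy
coloring tolerates one precolored edge per vertex, and its ``diagonal edges''
amount to our use of $K_{3,3}^-$; Deng and Yu \cite{DY} exclude the same subgraph.

The closest precoloring to ours that we know is that of Huang, Santana and Yu
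\cite{HSY}. In a graph of girth at least six, they repeat three colors at the
neighbors of a vertex and then analyze the part of the graph that their greedy
order fails to reach. We avoid such an analysis by letting only one vertex meet
several precolored edges, and choosing it so that its deletion leaves the graph
connected. This is adapted from Lov\'asz \cite{Lo}, who repeats a color on two
vertices whose deletion leaves the graph connected.

\begin{thebibliography}{99}

\bibitem{An} L.~D. Andersen, The strong chromatic index of a cubic graph is at most
10, \emph{Discrete Math.} 108 (1992), 231--252.

\bibitem{Cr} D.~W. Cranston, Strong edge-coloring of graphs with maximum degree 4
using 22 colors, \emph{Discrete Math.} 306 (2006), 2772--2778; arXiv:math/0601623.

\bibitem{DY} K. Deng and G. Yu, Subquartic graphs are strongly 20-edge-choosable,
preprint, arXiv:2612.44104.

\bibitem{Ho} P. Hor\'ak, The strong chromatic index of graphs with maximum degree
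four, in \emph{Contemporary Methods in Graph Theory} (1990), 399--403.

\bibitem{HQT} P. Hor\'ak, H. Qing and W.~T. Trotter, Induced matchings in cubic
graphs, \emph{J. Graph Theory} 17 (1993), 151--160.

\bibitem{HSY} M. Huang, M. Santana and G. Yu, Strong chromatic index of graphs with
maximum degree four, \emph{Electron. J. Combin.} 25(3) (2018), Paper 3.31.

\bibitem{LWS} Q. Liu, S. Wang and Z. Shao, The Erd\H{o}s--Ne\v{s}et\v{r}il
conjecture for graphs of maximum degree four, preprint, arXiv:2612.33441.

\bibitem{Lo} L. Lov\'asz, Three short proofs in graph theory, \emph{J. Combin.
Theory Ser. B} 19 (1975), 269--271.

\bibitem{WP} P. Wu and Q. Peng, Proof of the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture
at maximum degree four, preprint, Zenodo, 2026, as cited in \cite{DY,LWS}.

\bibitem{Za} C. Zang, The strong chromatic index of graphs with maximum degree
$\Delta$, preprint, arXiv:1510.00785.

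\bibitem{Zh} B. Zhang, Y. Chang, J. Hu, M. Ma and D. Yang, List strong
edge-coloring of graphs with maximum degree 4, \emph{Discrete Math.} 343 (2020),
111854.

\end{thebibliography}
\end{document}
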